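\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Poly}{\mathrm{Poly}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Alg}{\mathsf{Alg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
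\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Stable splittings for rational curves on toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the stable homotopy type of the space of based holomorphic maps from $\mathbb P^1$ to any smooth projective toric variety, in every degree. It is an explicit sum of smash products of extended powers, and it splits off the double loop space. This extends a theorem of Cohen--Cohen--Mann--Milgram on projective space. We also compute all the Betti numbers over every field, and treat systems of polynomials with common roots of bounded multiplicity.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective complex toric variety, pointed at the unit of its torus. The based holomorphic maps of degree $D$ form a subspace
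\begin{equation}\label{eq:inclusion}
    \Hol^*_D(\bP^1,X) \subset \Omega^2_D X
\end{equation}
of a component of the double loop space. Segal \cite{Segal} for projective space, and Guest \cite{Guest} in general, proved that this inclusion is highly connected when $D$ is large. The range was later improved in \cite{MM,KY18}; see also \cite{Banerjee} for the stable rational cohomology. For projective space much more is true. Cohen--Cohen--Mann--Milgram \cite{CCMM} showed that
\begin{equation}\label{eq:ccmm}
    \Sigma^\infty_+\Hol^*_d(\bP^1,\bP^n) \simeq \bigoplus_{k=0}^d \big(\Conf_k(\bC)_+ \otimes (\bS^{2n-1})^{\otimes k}\big)_{h\Sigma_k},
\end{equation}
an initial segment of Snaith's splitting of $\Omega^2S^{2n+1}$ \cite{Snaith}. This determines the homology in all degrees, and not only in Segal's range. It also settles the toric varieties whose primitive collections are pairwise disjoint, because the space of maps is then a product up to homotopy. We are not aware of such a description for general $X$, nor even for the del Pezzo surface of degree seven. The purpose of this article is to provide one.

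Let $n_1,\dotsc,n_m$ be the primitive generators of the rays of the fan of $X$, and let $\Delta$ be the simplicial complex on $\{1,\dotsc,m\}$ whose faces span its cones. For $D=(d_1,\dotsc,d_m)\in\bN^m$, let $Z_D(\Delta)$ be the space of tuples $(f_1,\dotsc,f_m)$ of monic complex polynomials with $\deg f_i=d_i$, such that $\{i \mid f_i(z)=0\}\in\Delta$ for all $z\in\bC$. The degrees of based holomorphic maps are the $D$ with $\sum d_in_i=0$, and for these
\[
    \Hol_D^*(\bP^1,X)\cong Z_D(\Delta),
\]
see \cite[Section~4]{Guest} or \cite{Cox}. The space $Z_D(\Delta)$ makes sense for any $D\in \bN^m$ and any complex $\Delta$ containing all the singletons, and we work in that generality.

Our answer is built from the face ring of $\Delta$. For $0\leq v\leq m$, let $\Pi_v$ consist of a basepoint $0$ and of the monomials in $x_1,\dotsc,x_v$ whose support is a face. It is a pointed monoid, in which a product is $0$ if its support is not a face. For $v \geq 1$ consider the ideal and the bar construction
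\[
    J_v=\{u\in\Pi_{v-1}\mid ux_v=0 \text{ in } \Pi_v\}, \qquad T_v=B(J_v,\Pi_{v-1},S^0),
\]
where the variables act by zero on $S^0$. Thus the $q$-simplices of $T_v$ are $J_v\wedge\Pi_{v-1}^{\wedge q}$. Grading monomials by their exponents decomposes $T_v$ into a wedge of finite complexes $T_{v,E}$, for $E\in\bN^{v-1}\subset\bN^m$. Let $Y_v$ be the $\bN^m$-graded spectrum given by the shifted Spanier--Whitehead duals
\[
    (Y_v)_{E+e_v}=\Sigma^{2|E|-1}(\Sigma^\infty T_{v,E})^\vee,
\]
and by zero in the other weights. Our main result is the following.

\begin{maintheorem}\label{thm:A}
Let $\Theta_E$ be the part of weight $E\in\bN^m$ of the graded spectrum
\[
    \Theta=\bigotimes_{v=1}^m\ \bigoplus_{k\geq 0}\big(\Conf_k(\bC)_+\otimes Y_v^{\otimes k}\big)_{h\Sigma_k}.
\]
Each $\Theta_E$ is a finite spectrum, and for all $D\in\bN^m$
\[
    \Sigma^\infty_+Z_D(\Delta)\simeq\bigoplus_{E\leq D}\Theta_E.
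\]
If $\Delta$ comes from a smooth projective toric variety $X$ and $\sum d_in_i=0$, then moreover
\[
    \Sigma^\infty_+\Omega^2_DX\simeq\bigoplus_{E\in\bN^m}\Theta_E,
\]
and the inclusion~\eqref{eq:inclusion} admits a stable retraction.
\end{maintheorem}

In particular the inclusion is split injective on every generalised homology theory, in all degrees. This is a special feature: it fails for the quadric threefold, even rationally (Remark~\ref{rem:quadric}).

\bigskip

The same spectra govern a second family of spaces. For $n\geq1$, let $\Poly^D_n(\Delta)$ be the space of tuples of monic polynomials of degrees $d_i$ such that, for each non-face $\sigma$, the $f_i$ with $i\in\sigma$ have no common root of multiplicity $\geq n$. For projective space these spaces were introduced by Farb--Wolfson \cite{FW}, and their homotopy type was found by Kozlowski--Yamaguchi \cite{KY17}. For other toric varieties the latter authors proved a stability theorem \cite{KY21}. Let $\Delta(n)$ be the complex on $\{1,\dotsc,m\}\times\{1,\dotsc,n\}$ whose minimal non-faces are the $\sigma\times\{1,\dotsc,n\}$, for $\sigma$ a minimal non-face of $\Delta$.

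\begin{maintheorem}\label{thm:B}
Let $\widetilde D$ assign the degree $\lfloor d_i/n\rfloor$ to each vertex $(i,j)$ of $\Delta(n)$. Then
\[
    \Sigma^\infty_+\Poly^D_n(\Delta)\simeq\bigoplus_{nE\leq D}\Sigma^{2(n-1)|E|}\Theta_E\simeq\Sigma^\infty_+Z_{\widetilde D}(\Delta(n)).
\]
\end{maintheorem}

This is a case of Theorem~\ref{thm:plane}, which allows the forbidden multiplicities to be prescribed by any monomial ideal generated in degrees at least two.

To prove these theorems, we identify the one-point compactifications of the $Z_D(\Delta)$ with the graded pieces of the double bar construction of the face ring, taken over the sphere spectrum. This rests on McCord's model for iterated bar constructions \cite{McCord,Kuhn}. With coefficients of characteristic zero, Ho \cite{Ho} already studied spaces of $0$-cycles through graded commutative algebras and their pushouts. Our point is that a single bar construction suffices to break the face ring into a tensor product of very simple rings, with no change of coefficients. We do so by adjoining one variable at a time, a procedure familiar from monomial rings \cite{Backelin} and polyhedral products \cite{PT}.

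\subsection{Applications}
When $\Delta$ is a flag complex, as it is for every smooth projective toric surface other than $\bP^2$, each $Y_v$ is a sum of spheres. We count these spheres by a rational function in Proposition~\ref{prop:flag}. For arbitrary $\Delta$, Theorem~\ref{thm:betti} gives a product formula for the Betti numbers of all the $Z_D(\Delta)$ over any field. Finally, part of our argument applies to divisors on spaces other than the plane, for instance on $\bR^q$. This gives in Corollary~\ref{cor:fww} a stable homotopy counterpart of the coincidences found by Farb--Wolfson--Wood \cite{FWW}.

\subsection*{Outline}
Section~\ref{sec:rings} translates spaces of divisors into graded ring spectra, and Section~\ref{sec:face} decomposes the bar construction of a face ring. Theorems~\ref{thm:A} and~\ref{thm:B} are deduced in Section~\ref{sec:plane}. The Betti numbers are computed in Section~\ref{sec:betti}, and Section~\ref{sec:examples} contains examples.

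\subsection*{Conventions}
We order $\bN^m$ coordinatewise, write $e_1,\dotsc,e_m$ for its basis and $|E|$ for the sum of the coordinates of $E$. The $v$th coordinate of a weight is called its \emph{$v$-weight}. A graded spectrum is an $\bN^m$-indexed family of spectra, with the tensor product $(A\otimes A')_D=\bigoplus_{E+F=D}A_E\otimes A'_F$. Constructions on spectra are always derived. We write $U^+$ for a one-point compactification, $U_+$ for the addition of a disjoint basepoint, and $\Conf_k(M)$ for the ordered configuration space.

\section{Divisors and graded rings}\label{sec:rings}

\subsection{Recollections on augmented algebras}

Let $\Alg$ be the $\infty$-category of augmented $\bE_\infty$-algebras in graded spectra. It is pointed, with zero object $\bS$. Its coproducts and pushouts are tensor products and relative tensor products, and its sifted colimits are computed on underlying spectra \cite[Sections~3.2.3 and~3.2.4]{Lurie}. Like any pointed cocomplete $\infty$-category, it is tensored over pointed spaces. We denote this tensoring by $N\odot A$. It preserves colimits in each variable, and $(N\wedge N')\odot A\simeq N'\odot(N\odot A)$. The suspension in $\Alg$ is the bar construction
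\[
    BA=S^1\odot A\simeq \bS\otimes_A\bS.
\]
Maps out of $BA$ can be added using the pinch map of $S^1$. This sum need not be commutative, but it is preserved by precomposition with any map of the form $Bf$.

\begin{lemma}\label{lem:split}
Let $A\overset{i}{\to} A'\overset{q}{\to}A''$ be a cofibre sequence in $\Alg$, and suppose that $Bi$ has a retraction $\rho$ up to homotopy. Then there is an equivalence $BA'\simeq BA\otimes BA''$ in $\Alg$ under which $Bi$ is homotopic to the inclusion of the first factor.
\end{lemma}
\begin{proof}
Write $\iota_1,\iota_2$ for the inclusions of the two factors, and let $\theta=\iota_1\rho+\iota_2Bq$. Then $\theta\circ Bi\simeq\iota_1+0\simeq\iota_1$. For $C\in\Alg$, the functor $\Map(-,C)$ turns the cofibre sequence into a fibre sequence of pointed spaces $G''\to G'\to G$. It turns $\rho$ into a section $s$ of the principal $\Omega G''$-fibration $\Omega G'\to\Omega G$, and $\theta$ into
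\[
    \Omega G\times\Omega G''\lra\Omega G',\qquad (g,g'')\longmapsto s(g)\cdot g''.
\]
A section trivialises a principal fibration, so this map is an equivalence. By the Yoneda lemma, so is $\theta$.
\end{proof}

\subsection{Spaces of divisors}

Let $I\subset\bZ[x_1,\dotsc,x_m]$ be a proper ideal generated by monomials. The monomials outside $I$, together with $0$, form a graded commutative pointed monoid $\Pi_I$, augmented by sending the variables to $0$. We set
\[
    R_I=\Sigma^\infty\Pi_I\in\Alg,
\]
and write $\bS[x_1,\dotsc,x_m]$ for this algebra when $I=0$.

For a space $M$, a point of $\Sym^D(M)=\prod_i\Sym^{d_i}(M)$ is a finitely supported function $\xi\colon M\to\bN^m$ with sum $D$. We define
\[
    Z_D(M;I)=\{\xi\in\Sym^D(M)\mid x^{\xi(z)}\notin I\text{ for all }z\in M\}.
\]
Passing from polynomials to their roots identifies $Z_D(\Delta)$ with $Z_D(\bC;I_\Delta)$, where $I_\Delta$ is generated by the products $\prod_{i\in\sigma}x_i$ over the non-faces $\sigma$.

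From now on, $N$ is a finite pointed simplicial set and $M=|N|-\{*\}$. Then $Z_D(M;I)^+$ is the quotient of $\Sym^D|N|$ by the images of the maps
\begin{equation}\label{eq:bad}
    \Sym^{D-e_i}|N|\lra\Sym^D|N|,\qquad |N|\times\Sym^{D-a}|N|\lra\Sym^D|N|.
\end{equation}
The first adds the basepoint with multiplicity $e_i \leq D$. The second adds a point with multiplicity $a\leq D$, where $x^a\in I$. In particular $Z_D(M;I)^+$ is functorial in $N$.

\begin{lemma}\label{lem:mccord}
There is an equivalence $(N\odot R_I)_D\simeq\Sigma^\infty Z_D(M;I)^+$, natural in $N$.
\end{lemma}
\begin{proof}
The functor $\Sigma^\infty$ is symmetric monoidal, so it preserves finite coproducts of augmented commutative monoids. Hence $L_+\odot R_I\simeq\Sigma^\infty\Pi_I^{\wedge L}$, naturally in the finite pointed set $L_+$. The part of weight $D$ of $\Pi_I^{\wedge L}$ is exactly $Z_D(L;I)^+$. Now $N$ is the colimit of its simplicial diagram of finite pointed sets, and this colimit is sifted. So $(N\odot R_I)_D$ is the suspension spectrum of the simplicial set obtained by applying $L_+\mapsto Z_D(L;I)^+$ to $N$ levelwise. Geometric realisation preserves finite products, images and colimits. By the description~\eqref{eq:bad}, the realisation of that simplicial set is $Z_D(M;I)^+$.
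\end{proof}

\subsection{Square-zero algebras}

\begin{lemma}\label{lem:squarezero}
Let $A\in\Alg$. Suppose that its augmentation ideal is equivalent, as a graded spectrum, to $\Sigma^\infty W$ for a graded pointed simplicial set $W$ concentrated in $v$-weight one. Then
\[
    N\odot A\simeq\bigoplus_{k\geq0}\Sigma^\infty\big(\Conf_k(M)^+\wedge W^{\wedge k}\big)_{h\Sigma_k}.
\]
\end{lemma}
\begin{proof}
Discarding the $v$-weights $\geq2$ is a localisation of graded spectra which is compatible with the tensor product. It therefore induces a localisation of $\Alg$ \cite[Proposition~2.2.1.9]{Lurie}. The map to $A$ from the free algebra on $\Sigma^\infty W$ is an equivalence in $v$-weights $\leq 1$, so it exhibits $A$ as the localisation of that free algebra. Thus $A$ is determined by $W$, and $A\simeq\Sigma^\infty(S^0\vee W)$ with the zero product on $W$.

Expanding the smash product gives, naturally in the finite pointed set $L_+$,
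\[
    (S^0\vee W)^{\wedge L}\cong\bigvee_{k\geq0}\big(L_+^{\wedge k}/\text{fat diagonal}\big)\wedge_{\Sigma_k}W^{\wedge k}.
\]
We realise as in the previous proof, and note that $|N|^{\wedge k}$ modulo its fat diagonal is $\Conf_k(M)^+$. The action of $\Sigma_k$ is free away from the basepoint, so the orbits are homotopy orbits.
\end{proof}

\section{The bar construction of a face ring}\label{sec:face}

Fix a simplicial complex $\Delta$ on $\{1,\dotsc,m\}$ containing all the singletons. With $\Pi_v$ as in the introduction, define objects of $\Alg$ by
\[
    P_v=\bS[x_1,\dotsc,x_v],\qquad R_v=\Sigma^\infty\Pi_v,\qquad K_v=R_v\otimes_{P_v}\bS.
\]
We drop the index when $v=m$. Thus $R=R_{I_\Delta}$, and $K$ is the Koszul complex of the face ring over the sphere spectrum.

\subsection{Splitting off the polynomial ring}

\begin{lemma}\label{lem:polynomial}
There is an equivalence $BR\simeq BP\otimes BK$ in $\Alg$ under which $BP\to BR$ is homotopic to the inclusion of the first factor.
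\end{lemma}
\begin{proof}
By Lemma~\ref{lem:split}, we need a retraction of $BP\to BR$. The algebra $BP$ is the coproduct of the $B\bS[x_v]$, and we write $\iota_v$ for their inclusions. Since $\{v\}\in\Delta$, sending the other variables to zero defines a map $\rho_v\colon R\to\bS[x_v]$. Its restriction to $\bS[x_w]$ is the identity if $w=v$, and the zero map of $\Alg$ otherwise. Therefore
\[
    \rho=\iota_1B\rho_1+\dots+\iota_mB\rho_m\colon BR\lra BP
\]
restricts to $\iota_w$ on each $B\bS[x_w]$. It is the desired retraction.
\end{proof}

\subsection{One vertex at a time}

The inclusions of monomials induce maps $K_{v-1}\to K_v$. Let $C_v$ be the cofibre in $\Alg$. Let $W_v$ be the graded pointed simplicial set equal to $\Sigma T_{v,E}$ in weight $E+e_v$, for $E \in \bN^{v-1}$, and to a point in the other weights.

\begin{lemma}\label{lem:vertex}
There is an equivalence $BK\simeq BC_1\otimes\dots\otimes BC_m$ in $\Alg$. The augmentation ideal of $C_v$ is equivalent to $\Sigma^\infty W_v$.
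\end{lemma}
\begin{proof}
Sending $x_v$ to zero gives compatible retractions of $P_{v-1}\to P_v$ and $R_{v-1}\to R_v$, hence a retraction of $K_{v-1}\to K_v$. Lemma~\ref{lem:split} then gives $BK_v\simeq BK_{v-1}\otimes BC_v$. As $K_0=\bS$, the first claim follows.

By definition, $C_v$ is the total cofibre of the square formed by $P_{v-1}$, $P_v$, $R_{v-1}$ and $R_v$. It is thus the cofibre of $R_{v-1}\otimes\bS[x_v]\to R_v$, that is
\[
    C_v\simeq\big(R_v\otimes_{\bS[x_v]}\bS\big)\otimes_{R_{v-1}}\bS.
\]
As an $R_{v-1}$-module, the term in parentheses is the cofibre of multiplication by $x_v$ on $R_v$. The part of $\Pi_v$ of $v$-weight $j$ is $\Pi_{v-1}$ for $j=0$, and a copy of $\Pi_{v-1}/J_v$ for $j\geq1$. Multiplication by $x_v$ is the quotient map from $v$-weight $0$ to $v$-weight $1$, and a bijection afterwards. So the cofibre is $R_{v-1}$ in $v$-weight $0$, it is $\Sigma\Sigma^\infty J_v$ in $v$-weight $1$, and it vanishes above. Applying $-\otimes_{R_{v-1}}\bS$ turns the first into $\bS$ and the second into $\Sigma\Sigma^\infty T_v$.
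\end{proof}

Combining this with Lemma~\ref{lem:squarezero}, we find that whenever $N\simeq S^1\wedge N'$,
\begin{equation}\label{eq:koszul}
    N\odot K\simeq\bigotimes_{v=1}^m\ \bigoplus_{k\geq0}\Sigma^\infty\big(\Conf_k(M)^+\wedge W_v^{\wedge k}\big)_{h\Sigma_k}.
\end{equation}
Observe that $1\notin J_v$, so that $T_{v,0}$ is a point and $W_v$ lives in weights $F$ with $|F|\geq2$. Consequently the spectrum~\eqref{eq:koszul} is finite in each weight, is $\bS$ in weight $0$, and vanishes in the weights $e_i$.

\subsection{Monomial substitutions}

Let $\sigma_1,\dotsc,\sigma_l$ be the minimal non-faces of $\Delta$. We identify a subset of $\{1,\dotsc,m\}$ with its indicator vector in $\bN^m$.

\begin{definition}
An additive map $\varphi\colon\bN^m\to\bN^{m'}$ is \emph{admissible} if $\varphi(e_v)\neq0$ for all $v$, and if for every non-empty $S\subset\{1,\dotsc,l\}$
\[
    \varphi\Big(\bigcup_{j\in S}\sigma_j\Big)=\max_{j\in S}\varphi(\sigma_j),
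\]
the maximum being taken coordinatewise. We then let $I_\varphi\subset\bZ[y_1,\dotsc,y_{m'}]$ be the ideal generated by the $y^{\varphi(\sigma_j)}$.
\end{definition}

\begin{example}\label{ex:admissible}
The following maps are admissible.
\begin{enumerate}
    \item The map $\varphi(e_v)=ne_v$. Here $Z_D(\bC;I_\varphi)=\Poly_n^D(\Delta)$.
    \item The map $\varphi(e_v)=e_{(v,1)}+\dots+e_{(v,n)}$. Here $I_\varphi=I_{\Delta(n)}$.
    \item Let $I \subset \bZ[y_1,\dotsc,y_{m'}]$ be any monomial ideal generated in degrees $\geq2$. Its polarisation is the complex $\Delta$ with one minimal non-face $\{(i,j)\mid 1\leq j\leq a_i\}$ for each minimal generator $y^a$ of $I$. The map $\varphi(e_{(i,j)})=e_i$ is admissible for this complex, and $I_\varphi=I$.
\end{enumerate}
\end{example}

\begin{theorem}\label{thm:general}
Let $\varphi$ be admissible, and suppose that $N$ is equivalent to a suspension $S^1\wedge N'$. Then for all $D\in\bN^{m'}$
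\[
    \Sigma^\infty Z_D(M;I_\varphi)^+\simeq\bigoplus_{\varphi(E)\leq D}\Sigma^\infty\Sym^{D-\varphi(E)}(M)^+\otimes(N\odot K)_E.
\]
\end{theorem}
\begin{proof}
Regrading along $\varphi$, by summing over its fibres, is symmetric monoidal and preserves colimits. We use it to view $P$, $R$ and $K$ as $\bN^{m'}$-graded. Let $P'=\bS[y_1,\dotsc,y_{m'}]$ and $R'=R_{I_\varphi}$. The substitution $x^a\mapsto y^{\varphi(a)}$ gives compatible maps $P\to P'$ and $R\to R'$. We claim that
\[
    R\otimes_PP'\lra R'
\]
is an equivalence. Both sides are connective, so we can check this on integral homology, where the map is
\[
    \Tor_*^{\bZ[x]}(\bZ[x]/I_\Delta,\bZ[y])\lra\bZ[y]/I_\varphi.
\]
Recall that any list of monomials has a Taylor complex, which is a free resolution of the quotient by the ideal they generate \cite[Exercise~17.11]{Eisenbud}. Its basis is indexed by the sublists, and its differentials are signed ratios of their least common multiples. Admissibility says that the substitution preserves these least common multiples. It therefore takes the Taylor complex of the $x^{\sigma_j}$ to that of the $y^{\varphi(\sigma_j)}$, which proves the claim.

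The functor $B$ preserves pushouts, so Lemma~\ref{lem:polynomial} yields
\[
    BR'\simeq BR\otimes_{BP}BP'\simeq BP'\otimes BK.
\]
Applying $N'\odot-$ gives $N\odot R'\simeq(N\odot P')\otimes(N\odot K)$. We conclude by Lemma~\ref{lem:mccord}, applied to $I_\varphi$ and to the zero ideal.
\end{proof}

\section{Divisors in the plane}\label{sec:plane}

We now take $N=S^1\wedge S^1$, so that $M=\bC$, and write
\[
    \Gamma=S^2\odot P,\qquad Q=S^2\odot K.
\]
The coefficients of polynomials identify $\Sym^D(\bC)$ with $\bC^{|D|}$. Hence $\Gamma_D\simeq\bS^{2|D|}$, and $Z_D(\bC;I)$ is an open semialgebraic subset of $\bC^{|D|}$. For any such subset $U$, Atiyah duality \cite{Atiyah} gives
\begin{equation}\label{eq:atiyah}
    \Sigma^\infty_+U\simeq\Sigma^{2|D|}(\Sigma^\infty U^+)^\vee,
\end{equation}
and an open inclusion $U'\subset U$ corresponds to the dual of the collapse map $U^+\to U'^+$.

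\subsection{Duality}

\begin{lemma}\label{lem:dual}
For all $F\in\bN^m$ we have $\Sigma^{2|F|}Q_F^\vee\simeq\Theta_F$. In particular $\Theta_F$ is finite.
\end{lemma}
\begin{proof}
It suffices to treat the $v$th tensor factor of~\eqref{eq:koszul}. That factor is the sum, over the finitely supported families $(k_E)$ of natural numbers, of the spectra
\[
    \Big(\Sigma^\infty\Conf_k(\bC)^+\otimes\bigotimes_E(\Sigma\Sigma^\infty T_{v,E})^{\otimes k_E}\Big)_{hG},
\]
where $k=\sum k_E$ and $G=\prod\Sigma_{k_E}$. This summand has weight $F=\sum k_E(E+e_v)$. The spectrum in parentheses is built from finitely many free $G$-cells, so the dual of its homotopy orbits is the homotopy orbits of its dual. By equivariant Atiyah duality for $\Conf_k(\bC)\subset\bC^k$, this is
\[
    \Big(\Conf_k(\bC)_+\otimes\bigotimes_E\big(\Sigma^{-3}(\Sigma^\infty T_{v,E})^\vee\big)^{\otimes k_E}\Big)_{hG}.
\]
Over $\Conf_k(\bC)$, the permutation representation $\bC^{k_E}$ is isomorphic, as a $G$-vector bundle, to a trivial representation. Indeed, an isomorphism is given by evaluating polynomials of degree $<k_E$ at the $k_E$ points of type $E$. Hence, $G$-equivariantly,
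\[
    \Conf_k(\bC)_+\otimes\bS^{2|F|}\simeq\Conf_k(\bC)_+\otimes\bigotimes_E(\bS^{2|E|+2})^{\otimes k_E}.
\]
Suspending $2|F|$ times therefore replaces each $\Sigma^{-3}(\Sigma^\infty T_{v,E})^\vee$ by $\Sigma^{2|E|-1}(\Sigma^\infty T_{v,E})^\vee=(Y_v)_{E+e_v}$. The result is the summand indexed by $(k_E)$ in the $v$th factor of $\Theta$.
\end{proof}

\begin{theorem}\label{thm:plane}
Let $\varphi\colon\bN^m\to\bN^{m'}$ be admissible. Then for all $D\in\bN^{m'}$
\[
    \Sigma^\infty_+Z_D(\bC;I_\varphi)\simeq\bigoplus_{\varphi(E)\leq D}\Sigma^{2|\varphi(E)|-2|E|}\Theta_E.
\]
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:general}, the spectrum $\Sigma^\infty Z_D(\bC;I_\varphi)^+$ is the finite sum of the $\Sigma^{2|D|-2|\varphi(E)|}Q_E$. Now apply~\eqref{eq:atiyah} and Lemma~\ref{lem:dual}.
\end{proof}

Taking $\varphi$ to be the identity proves the first half of Theorem~\ref{thm:A}. The first two maps of Example~\ref{ex:admissible} prove Theorem~\ref{thm:B}: both satisfy $|\varphi(E)|=n|E|$, and for the second one the condition $\varphi(E)\leq\widetilde D$ is equivalent to $nE\leq D$.

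\subsection{Stabilisation}

Let $H_-$ and $H_+$ be the open left and right half-planes, and abbreviate $Z_D(H)=Z_D(H;I_\Delta)$. Addition of divisors gives an open embedding
\begin{equation}\label{eq:stabilisation}
    Z_D(H_-)\times Z_{e_v}(H_+)\lra Z_{D+e_v}(\bC).
\end{equation}
As $Z_{e_v}(H_+)=H_+$, the source is homotopy equivalent to $Z_D(\Delta)$. The resulting map $s_v\colon Z_D(\Delta)\to Z_{D+e_v}(\Delta)$ is the usual stabilisation map, which gives $f_v$ a new root far away.

\begin{lemma}\label{lem:stabilisation}
The map $\Sigma^\infty_+s_v$ has a retraction. Its cofibre is the sum of the $\Theta_E$ with $E\leq D+e_v$ and $E\not\leq D$.
\end{lemma}
\begin{proof}
Collapsing the imaginary axis is a map $S^2\to S^2\vee S^2$, which we realise simplicially as the suspension of a pinch map $S^1\to S^1\vee S^1$. By Lemma~\ref{lem:mccord}, the collapse map of~\eqref{eq:stabilisation} is the component
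\[
    (S^2\odot R)_{D+e_v}\lra(S^2\odot R)_D\otimes(S^2\odot R)_{e_v}
\]
of the induced comultiplication. The equivalence $S^2\odot R\simeq\Gamma\otimes Q$ is obtained by applying $S^1\odot-$ to that of Lemma~\ref{lem:polynomial}. It therefore identifies this comultiplication with the tensor product of those of $\Gamma$ and $Q$.

Now $Q_{e_v}=0$, and the component $Q_E\to Q_E\otimes Q_0$ is the identity by counitality. So the collapse map is the sum, over $E\leq D+e_v$, of the maps
\[
    \big(\Gamma_{D+e_v-E}\lra\Gamma_{D-E}\otimes\Gamma_{e_v}\big)\otimes Q_E,
\]
where the target is zero if $E\not\leq D$. If $E\leq D$, the map in parentheses collapses a sphere onto the compactification of $\Sym^{D-E}(H_-)\times H_+$. That open subset is homeomorphic to a Euclidean space, so the map has degree $\pm 1$. Thus the collapse map is the projection onto a direct summand, whose complement consists of the terms with $E\not\leq D$. We conclude by dualising with~\eqref{eq:atiyah} and Lemma~\ref{lem:dual}.
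\end{proof}

\subsection{Conclusion for toric varieties}

We will use Guest's theorem \cite[Theorem~4.1]{Guest}: for $X$ smooth and projective, the inclusion~\eqref{eq:inclusion} induces isomorphisms on homotopy groups in degrees below $\min_id_i$.

\begin{proof}[End of the proof of Theorem~\ref{thm:A}]
The fan is complete, so there is a $D'=(d_i')$ with positive entries and $\sum d_i'n_i=0$. Choose closed discs $U_\pm\subset H_\pm$, and a divisor $\eta$ of degree $D'$ made of $|D'|$ distinct points in the interior of $U_+$. Up to homotopy equivalence we can restrict to divisors $\xi$ supported in the interior of $U_-$. Then $\xi\mapsto\xi+\eta$ is homotopic to a composite of stabilisation maps.

We recall why this map corresponds to loop multiplication. Write $F_\xi\colon S^2\to X$ for the holomorphic map with divisor $\xi$. It takes values in the torus away from the support of $\xi$, and $F_{\xi+\eta}=F_\xi\cdot F_\eta$ for the action of the torus on $X$. Choose a based homotopy $h^-_t$ of self-maps of $S^2$ starting at the identity, which fixes $U_-$ pointwise, preserves the complement of its interior, and satisfies $h_1^-(H_+)=\{\infty\}$. Choose $h_t^+$ symmetrically. Then $(F_\xi h_t^-)\cdot(F_\eta h_t^+)$ is well defined, because at each point one of the factors lies in the torus. It deforms $F_{\xi+\eta}$ into the loop sum of $F_\xi$ and $F_\eta$, continuously in $\xi$.

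The inclusions thus induce a map of telescopes
\[
    \operatorname*{hocolim}_j Z_{D+jD'}(\Delta)\lra\operatorname*{hocolim}_j\Omega^2_{D+jD'}X\simeq\Omega^2_DX,
\]
which restricts to~\eqref{eq:inclusion} on the first term. It is a weak equivalence by Guest's theorem. By Lemma~\ref{lem:stabilisation}, each map in the left telescope has a stable retraction. The suspension spectrum of that telescope is therefore the sum of its first term and of the successive cofibres. Each $\Theta_E$ appears there exactly once.
\end{proof}

\begin{remark}\label{rem:quadric}
Let $X \subset \bP^4$ be a smooth quadric instead. In the big cell $\bC^3$ centred at the basepoint, the based maps of degree one are the $z\mapsto w/(z-a)$, with $a\in\bC$ and $w$ a non-zero null vector. Hence $\Hol_1^*(\bP^1,X)\simeq\bR\bP^3$. On the other hand $X$ has the rational homotopy type of $\bP^3$, so $H_3(\Omega^2_1X;\bQ)=0$. The inclusion has no stable retraction in this case.
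\end{remark}

\section{Application: Betti numbers}\label{sec:betti}

Let $\bF$ be a field of characteristic $p\geq0$, let $I$ be a proper monomial ideal, and let $A=\bF[x_1,\dotsc,x_m]/I$. The \emph{deviations} $\varepsilon_{j,E}$ of $A$ are the integers defined by
\[
    \sum_{j,E}\dim\Tor^A_j(\bF,\bF)_E\ t^jz^E=\frac{\prod_{j\text{ odd},\,E}(1+t^jz^E)^{\varepsilon_{j,E}}}{\prod_{j \geq 2\text{ even},\,E}(1-t^jz^E)^{\varepsilon_{j,E}}}.
\]
The left-hand side is a rational function \cite{Backelin}, for which Berglund gave a combinatorial formula \cite{Berglund}. For $a\geq0$, set
\[
    f_a(t,w)=\begin{cases}
        (1-t^aw)^{-1} &\text{if $a$ is even},\\
        1+t^aw &\text{if $a$ is odd and $p=0$},\\
        \displaystyle\prod_{i\geq0}\frac{1+t^{p^i(a+1)-1}w^{p^i}}{1-t^{p^{i+1}(a+1)-2}w^{p^{i+1}}} &\text{if $a$ is odd and $p>0$}.
    \end{cases}
\]

\begin{theorem}\label{thm:betti}
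The Betti numbers of the spaces $Z_D(\bC;I)$ are given by
\[
    \sum_{D,i}\dim H_i(Z_D(\bC;I);\bF)\ t^iz^D=\prod_{j,E}f_{2|E|-j-1}(t,z^E)^{\varepsilon_{j,E}}.
\]
In particular, for $I=I_\Delta$ and $\sum d_in_i=0$, the coefficient of $z^D$ is the Poincaré polynomial of $\Hol^*_D(\bP^1,X)$.
\end{theorem}
\begin{proof}
Let $G$ be the bar resolution of $\bF$ over $A$, a commutative dg algebra under the shuffle product. The spectrum $S^2\odot R_I$ is a twofold simplicial bar construction, so the Eilenberg--Zilber theorem gives
\[
    H_*(S^2\odot R_I;\bF)\cong\Tor_*^{\bF\otimes_AG}(\bF,\bF).
\]
Let $G'$ be the acyclic closure of $\bF$ over $A$. It is a resolution obtained by adjoining to $A$ homogeneous exterior variables in odd degrees and divided power variables in even degrees. By the theorem of Gulliksen and Schoeller \cite[Theorem~6.3.5]{Avramov}, it is minimal. So $G'\otimes_A\bF$ has zero differential, and there are $\varepsilon_{j,E}$ variables of degree $j$ and weight $E$. The maps
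\[
    \bF\otimes_AG\longleftarrow G'\otimes_AG\lra G'\otimes_A\bF
\]
are quasi-isomorphisms of augmented dg algebras. By the Künneth formula, $H_*(S^2\odot R_I;\bF)$ is then a tensor product with one factor for each variable. A variable of degree $j$ and weight $E$ contributes as follows.
\begin{itemize}
    \item If $j$ is odd, it contributes a divided power algebra on a class of degree $j+1$ and weight $E$.
    \item If $j$ is even and $p=0$, it contributes an exterior algebra on such a class.
    \item If $j$ is even and $p>0$, its divided power algebra is the tensor product of the $\bF[\gamma_i]/(\gamma_i^p)$ for $i \geq 0$, with $\gamma_i$ of degree $p^ij$ and weight $p^iE$. The $i$th factor contributes an exterior algebra on a class of degree $p^ij+1$ and weight $p^iE$, tensored with a divided power algebra on a class of degree $p^{i+1}j+2$ and weight $p^{i+1}E$.
\end{itemize}
By Lemma~\ref{lem:mccord} and~\eqref{eq:atiyah}, a class of degree $q$ and weight $D$ corresponds to a class in $H_{2|D|-q}(Z_D(\bC;I);\bF)$. This change of grading turns the three cases into the three series $f_{2|E|-j-1}(t,z^E)$.
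\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Projective space}
Let $\Delta$ be the boundary of the simplex on $m=n+1$ vertices. Then $J_v=\{0\}$ for $v\leq n$, and $J_{n+1}$ is freely generated by $x_1\cdots x_n$ over $\Pi_n$. Thus $T_{n+1}\simeq S^0$, and the only non-zero $Y_v$ is $Y_{n+1}=\bS^{2n-1}$, in weight $(1,\dotsc,1)$. Theorem~\ref{thm:A} specialises to~\eqref{eq:ccmm}.

\subsection{Flag complexes}
Recall that $\Delta$ is \emph{flag} if all its minimal non-faces have two elements. Let $\Delta_v$ be the full subcomplex on $\{1,\dotsc,v\}$, and let $L_v\subset\Delta_{v-1}$ be the link of $v$ in $\Delta_v$. For a complex $L$, we set
\[
    h_L=\sum_{\sigma\in L}\ \prod_{i\in\sigma}\frac{-z_i}{1+z_i},
\]
where the sum includes the empty face.

\begin{proposition}\label{prop:flag}
If $\Delta$ is flag, then $(Y_v)_{E+e_v}$ is a sum of $b_{v,E}$ copies of $\bS^{|E|}$, where
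\[
    1+\sum_Eb_{v,E}\,z^E=\frac{h_{L_v}}{h_{\Delta_{v-1}}}.
\]
\end{proposition}
\begin{proof}
Let $A$ be the face ring of $\Delta_{v-1}$ over a field $\bF$. For an ideal $(S)\subset A$ generated by a set of variables, $\Tor_j^A((S),\bF)$ is concentrated in total weight $j+1$. This is well known \cite{HHR}, and we recall the argument. For a variable $x\notin S$, let $S'$ be the union of $S$ and the other variables not adjacent to $x$. Since $\Delta$ is flag, there is an exact sequence
\[
    0\lra(S)\lra(S,x)\lra A/(S')\lra0,
\]
where the last term is generated in weight one. The claim follows by induction on $j$, and for fixed $j$ on the size of $S$.

The ideal spanned by $J_v$ is generated by the variables not adjacent to $v$. Hence the reduced homology of $T_{v,E}$ over every field is concentrated in degree $|E|-1$. Its integral homology is then free and concentrated in that degree, so $\Sigma^\infty T_{v,E}$ is a sum of copies of $\bS^{|E|-1}$. Each of them gives a copy of $\bS^{|E|}$ in $Y_v$.

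To count them, note that $h_L$ is the Hilbert series of the face ring of $L$ evaluated at $-z$, and that $A/(J_v)$ is the face ring of $L_v$. Taking the Euler characteristic of a minimal resolution of $(J_v)$ gives
\[
    h_{\Delta_{v-1}}-h_{L_v}=-h_{\Delta_{v-1}}\sum_Eb_{v,E}\,z^E. \qedhere
\]
\end{proof}

\begin{example}
For the del Pezzo surface of degree seven, $\Delta$ is a pentagon, whose vertices we number cyclically. Then $Y_1=Y_2=0$, and the series of Proposition~\ref{prop:flag} for $v=3,4,5$ are
\[
    1+z_1,\qquad\frac{(1+z_1)(1+z_2)}{1-z_1z_3},\qquad\frac{(1+z_2)(1+z_3)(1-z_1z_4)}{1-z_1z_3-z_1z_4-z_2z_4-z_1z_2z_4-z_1z_3z_4}.
\]
These three functions determine the stable homotopy type of $\Hol_D^*(\bP^1,X)$ for all $D$. As a check, the terms of $\Theta$ of weight at most $(1,1,1,1,1)$ have Poincaré polynomial $1+5t+10t^2+10t^3+4t^4$. This is indeed that of $Z_{(1,1,1,1,1)}(\Delta)$, the complement of the graphic arrangement of a $5$-cycle.
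\end{example}

\subsection{Spaces of 0-cycles}
Let $r,n\geq1$ with $rn\geq2$. For $D\in\bN^r$, Farb--Wolfson--Wood \cite{FWW} consider the subspace $\mathcal Z_n^D(M)\subset\Sym^D(M)$ in which no point has multiplicity $\geq n$ in all $r$ colours. For suitable manifolds $M$, they show that the ratio of the rational Poincaré polynomials of these two spaces tends, as $D\to\infty$, to a limit depending only on $rn$. This was explained in rational homotopy theory by Ho \cite{Ho}. When $M^+$ is a suspension, for instance for $M=\bR^q$ with $q \geq 1$, we obtain a statement about spectra which holds for each $D$.

\begin{corollary}\label{cor:fww}
Let $M=|N|-\{*\}$, where the finite pointed simplicial set $N$ is equivalent to a suspension. Then
\[
    \Sigma^\infty\mathcal Z^D_n(M)^+\simeq\bigoplus_{0\leq nk\leq\min_id_i}\Sigma^\infty\Sym^{D-(nk,\dotsc,nk)}(M)^+\otimes\Sigma^\infty\big(\Conf_k(M)^+\wedge(S^1)^{\wedge k}\big)_{h\Sigma_k}.
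\]
In particular, the second tensor factor depends on neither $r$ nor $n$.
\end{corollary}
\begin{proof}
Let $\Delta$ consist of two disjoint vertices, so that $W_1$ is a point and $W_2\simeq S^1$, in weight $(1,1)$. Choose non-zero vectors $\varphi(e_1),\varphi(e_2)\in\bN^r$ with sum $(n,\dotsc,n)$. There is a single minimal non-face, so $\varphi$ is admissible, and $Z_D(M;I_\varphi)=\mathcal Z_n^D(M)$. Now apply Theorem~\ref{thm:general} and~\eqref{eq:koszul}.
\end{proof}

\begin{thebibliography}{CCMM91}

\bibitem[Ati61]{Atiyah} M.~F. Atiyah, \emph{Thom complexes}, Proc. London Math. Soc. (3) 11 (1961).

\bibitem[Avr98]{Avramov} L.~L. Avramov, \emph{Infinite free resolutions}, in Six lectures on commutative algebra, Progr. Math. 166, Birkhäuser, 1998.

\bibitem[Bac82]{Backelin} J.~Backelin, \emph{Les anneaux locaux à relations monomiales ont des séries de Poincaré--Betti rationnelles}, C. R. Acad. Sci. Paris Sér. I 295 (1982).

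\bibitem[Ban22]{Banerjee} O.~Banerjee, \emph{Moduli of curves on toric varieties and their stable cohomology}, arXiv:2210.05826.

\bibitem[Ber06]{Berglund} A.~Berglund, \emph{Poincaré series of monomial rings}, J. Algebra 295 (2006).

\bibitem[CCMM91]{CCMM} F.~R. Cohen, R.~L. Cohen, B.~M. Mann and R.~J. Milgram, \emph{The topology of rational functions and divisors of surfaces}, Acta Math. 166 (1991).

\bibitem[Cox95]{Cox} D.~A. Cox, \emph{The functor of a smooth toric variety}, Tohoku Math. J. 47 (1995).

\bibitem[Eis95]{Eisenbud} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Grad. Texts in Math. 150, Springer, 1995.

\bibitem[FW16]{FW} B.~Farb and J.~Wolfson, \emph{Topology and arithmetic of resultants, I}, New York J. Math. 22 (2016).

\bibitem[FWW19]{FWW} B.~Farb, J.~Wolfson and M.~M. Wood, \emph{Coincidences between homological densities, predicted by arithmetic}, Adv. Math. 352 (2019).

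\bibitem[Gue95]{Guest} M.~A. Guest, \emph{The topology of the space of rational curves on a toric variety}, Acta Math. 174 (1995).

\bibitem[HHR00]{HHR} J.~Herzog, T.~Hibi and G.~Restuccia, \emph{Strongly Koszul algebras}, Math. Scand. 86 (2000).

\bibitem[Ho21]{Ho} Q.~P. Ho, \emph{Homological stability and densities of generalized configuration spaces}, Geom. Topol. 25 (2021).

\bibitem[KY17]{KY17} A.~Kozlowski and K.~Yamaguchi, \emph{The homotopy type of spaces of resultants of bounded multiplicity}, Topology Appl. 232 (2017).

\bibitem[KY18]{KY18} A.~Kozlowski and K.~Yamaguchi, \emph{The homotopy type of spaces of rational curves on a toric variety}, Topology Appl. 249 (2018).

\bibitem[KY21]{KY21} A.~Kozlowski and K.~Yamaguchi, \emph{Spaces of non-resultant systems of bounded multiplicity determined by a toric variety}, arXiv:2105.14601.

\bibitem[Kuh04]{Kuhn} N.~J. Kuhn, \emph{The McCord model for the tensor product of a space and a commutative ring spectrum}, in Categorical decomposition techniques in algebraic topology, Progr. Math. 215, Birkhäuser, 2004.

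\bibitem[Lur17]{Lurie} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[McC69]{McCord} M.~C. McCord, \emph{Classifying spaces and infinite symmetric products}, Trans. Amer. Math. Soc. 146 (1969).

\bibitem[MM12]{MM} J.~Mostovoy and E.~Munguía-Villanueva, \emph{Spaces of morphisms from a projective space to a toric variety}, arXiv:1210.2795.

\bibitem[PT19]{PT} T.~Panov and S.~Theriault, \emph{The homotopy theory of polyhedral products associated with flag complexes}, Compos. Math. 155 (2019).

\bibitem[Seg79]{Segal} G.~Segal, \emph{The topology of spaces of rational functions}, Acta Math. 143 (1979).

\bibitem[Sna74]{Snaith} V.~P. Snaith, \emph{A stable decomposition of $\Omega^nS^nX$}, J. London Math. Soc. (2) 7 (1974).

\end{thebibliography}

\end{document}
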